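\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{problem}{Open Problem}

\begin{document}

\title{On Sparse Maximal Plane Subgraphs and Triangulations of Complete Topological Drawings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A drawing of a graph is \emph{simple} if any two edges have at most one point in common. Garc\'ia, Pilz and Tejel proved that the maximal plane subgraphs of a simple drawing of $K_n$, $n\ge 6$, are 2-connected, essentially 3-edge-connected, and have at least $\lceil 3n/2\rceil$ edges. We show that these subgraphs also obey a global condition: if all vertices but one are grouped into classes, each left by exactly three edges, then contracting the classes gives a Hamiltonian graph. Conversely, every 3-connected Hamiltonian plane graph is a maximal plane subgraph of some simple drawing. Hence, for even $n\ge 8$, the maximal plane subgraphs with $3n/2$ edges are exactly the cubic 3-connected Hamiltonian plane graphs. It also follows that recognizing the graphs that occur as maximal plane subgraphs is NP-complete. Finally, we settle an open problem by proving that it is NP-complete to decide whether a simple drawing of $K_n$ contains a triangulation.

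\medskip
\noindent\textbf{\textit{Math. Subj. Class.}}: 05C10, 05C45, 68R10.
\end{abstract}

\section{Introduction}

A \emph{topological drawing} of a graph places the vertices at distinct points of the sphere and joins adjacent vertices by simple arcs that avoid the other vertices. It is \emph{simple} if any two edges share at most one point, which is a common endpoint or a proper crossing. Throughout, $D_n$ is a simple drawing of $K_n$ with vertex set $V$. A subgraph of $D_n$ is \emph{plane} if no two of its edges cross, and a plane subgraph is \emph{maximal} if it is crossed by every other edge of $D_n$. A plane subgraph with $3n-6$ edges is a \emph{triangulation}. We say that a plane graph on $n$ vertices \emph{occurs} if it is a maximal plane subgraph of some $D_n$.

Much of the work on plane subgraphs is motivated by Rafla's conjecture~\cite{rafla} that every $D_n$ with $n\ge3$ contains a plane Hamiltonian cycle. The conjecture holds for convex drawings~\cite{convex} and for separable drawings~\cite{separable}, and every $D_n$ contains $\Omega(\sqrt n)$ disjoint edges~\cite{twisted}. Bergold et al.~\cite{convex} also showed that all maximal plane subgraphs of a convex drawing have the same number of edges, which is at least $2n-3$.

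For arbitrary simple drawings, the strongest structural results we know of are due to Garc\'ia, Pilz and Tejel~\cite{gpt}, who built on a lemma of Fulek and Ruiz-Vargas~\cite{frv}. We use them in the following form.\footnote{In the numbering of the arXiv version of~\cite{gpt}, these are Theorem~3, Theorem~10, Proposition~5 with Lemma~4, and Lemma~8. The last one says that if one side of a plane cycle contains no diagonal, then the other side contains all diagonals.} An edge \emph{leaves} a set of vertices if exactly one of its ends is in the set.

\begin{theorem}[Garc\'ia, Pilz and Tejel~\cite{gpt}]\label{thm:gpt}
Let $F$ be a maximal plane subgraph of $D_n$, $n\ge3$.
\begin{enumerate}
\item[(a)] $F$ is spanning and 2-connected.
\item[(b)] If exactly two edges of $F$ leave a set $X\subset V$, then $X$ or $V\setminus X$ is a single vertex.
\item[(c)] $F$ has at least $\min(\lceil 3n/2\rceil,2n-3)$ edges. If $v$ has degree 2 in $F$, then $F-v$ is maximal in $D_n-v$.
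\item[(d)] An edge of $D_n$ with both ends on the boundary of a face of $F$ does not meet the interior of that face.
\end{enumerate}
\end{theorem}

The bound in (c) is attained for every $n$~\cite{gpt}. However, the theorem does not say which graphs attain it, and it excludes no 3-connected plane graph from occurring.

In Sections~\ref{sec:ears} and~\ref{sec:structure} we pass from the cuts with two edges to those with three. Our main result, Theorem~\ref{thm:main}, states that if all vertices of $F$ but one are partitioned into classes, each left by exactly three edges, then contracting the classes yields a Hamiltonian graph. In particular, every cubic maximal plane subgraph is Hamiltonian. We also show that every 3-connected Hamiltonian plane graph occurs. This determines all extremal graphs for the bound $\lceil 3n/2\rceil$ when $n\ge 8$ is even, and all 3-connected ones when $n\ge9$ is odd. It also shows that, unless $\mathrm{P}=\mathrm{NP}$, no list of conditions checkable in polynomial time can complete Theorem~\ref{thm:gpt} to a characterization.

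In Section~\ref{sec:triang} we turn to the densest plane subgraphs. Deciding whether $D_n$ has a plane subgraph with a given number of edges is NP-complete~\cite{gpt}, and so is deciding whether a non-complete geometric graph contains a triangulation~\cite{lloyd}. The complexity of deciding whether $D_n$ contains a triangulation was raised by Aichholzer et al.~\cite{empty} and is Open Problem~1 of~\cite{gpt}. We prove that this problem is NP-complete.

\section{Ears of the faces}\label{sec:ears}

Let $F$ be a maximal plane subgraph of $D_n$. Its faces are regarded as open discs. A point is \emph{generic} if it lies on no edge of $D_n$.

Let $f$ be a face with boundary cycle $C$, and let $P$ be a path in $C$ whose ends $a,b$ are distinct and not consecutive on $C$. By Theorem~\ref{thm:gpt}(d), $P$ and the edge $ab$ form a simple closed curve that avoids $f$. We call its open side not containing $f$ the \emph{ear} of $P$. Ears have two basic properties.
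\begin{enumerate}
\item[(E1)] The points next to an edge of $P$, on the side opposite to $f$, lie in the ear of $P$.
\item[(E2)] Edge-disjoint paths of $C$ have disjoint ears.
\end{enumerate}
For (E2), note that the diagonals of $C$ are chords of the disc complementary to~$f$. Two such chords whose ends do not alternate cannot cross exactly once, so they do not cross at all.

Now fix a vertex $w$ and a partition of $V\setminus\{w\}$ into $N\ge2$ \emph{classes}, each inducing a connected subgraph of $F$. Contract every class and delete the loops. As long as two edges at $w$ bound a face of length two, identify them. Let $H$ be the resulting plane multigraph. An edge of $H$ at $w$ stands for a \emph{bundle} of consecutive edges of $F$, and the bundle is \emph{thick} if it has more than one edge. The partition is \emph{admissible} if every class has degree at most 3 in $H$ and no class is a single vertex of degree 2 in $F$.

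\begin{lemma}\label{lem:H}
If the partition is admissible, then $H$ is 2-connected, and every class of degree 2 in $H$ is adjacent to $w$.
\end{lemma}
\begin{proof}
By Theorem~\ref{thm:gpt}(a,b), a union of some but not all of the classes is left by at least three edges of $F$. So a class of degree 2 has a thick bundle. The vertex $w$ is not a cut vertex of $H$, since it is not one of $F$. If a class $X$ were a cut vertex, a component of $H-X$ not containing $w$ would send three edges to $X$, and $X$ would have degree at least 4.
\end{proof}

Hence every face of $H$ is bounded by a cycle. It corresponds to a face of $F$, denoted by the same letter, whose boundary passes through each class of that cycle in a single path. Every other face of $F$ has all its vertices in $X\cup\{w\}$ for some class $X$, and we call it an \emph{inner face} of $X$.

In the rest of this section the partition is admissible and \emph{all faces of $H$ have length at least 4}. Let $x$ be a vertex of $H$ (a class or $w$) on a face $f$ of $H$. Let $P(f,x)$ be the part of the boundary of $f$ in $F$ that lies in $x$, extended by one edge at each end, and let $\Delta(f,x)$ be its ear. By (E2),
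\begin{equation}\label{eq:disjoint}
\Delta(f,x)\cap\Delta(f,y)=\emptyset\quad\text{if $x\ne y$ are not consecutive on $f$.}
\end{equation}

Let $X$ be a class of degree 3. It has three neighbors $a_1,a_2,a_3\in V\setminus X$ in $F$. They are distinct because $H$ has no face of length two. If $w$ is among them, we take $a_1=w$. For $a_i\ne w$, let $e_i$ be the unique edge of $F$ from $X$ to $a_i$. For $\{i,j,k\}=\{1,2,3\}$, let $f_i$ be the face of $H$ at $X$ between the edges to $a_j$ and $a_k$, and put
\[
P_i=P(f_i,X),\qquad \Delta_i=\Delta(f_i,X),\qquad d_i=a_ja_k .
\]
Thus $\Delta_i$ is bounded by $P_i\cup d_i$. If $X$ has degree 2, with neighbors $w$ and $a$, we call its two faces $f_2,f_3$ and use the same notation, with $d_2=d_3=wa$. In both cases, for a generic point $q$, we define
\[
\kappa_X(q)=\#\{i: q\in\Delta_i\}-
\begin{cases}1&\text{if $q$ lies in an inner face of $X$,}\\ 0&\text{otherwise.}\end{cases}
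\]

\begin{lemma}\label{lem:cover}
If $X$ has degree 2, then $\kappa_X=1$ everywhere. If $X$ has degree 3, then $\kappa_X$ takes exactly two values, and they differ by one. In the latter case, if $a_1\neq w$ or $a_1\notin\Delta_1$, then $\kappa_X\ge1$ everywhere.
\end{lemma}
\begin{proof}
Consider an edge of $F$ with an end in $X$, and suppose that it belongs to $r$ of the paths $P_i$. Each of its sides is one of the faces $f_i$ or an inner face of $X$. By (E1), a point next to the edge lies in $r-1$ of the corresponding $r$ ears in the first case, and in all $r$ of them in the second. So $\kappa_X$ does not change across this edge. Therefore it can change only across the edges $d_i$.

If $X$ has degree 2, the complement of the arc $wa$ is connected, so $\kappa_X$ is constant. Its value is 1 at the points of $f_2$ next to the edge from $X$ to $a$. If $X$ has degree 3, then $d_1,d_2,d_3$ form a simple closed curve. The function $\kappa_X$ is constant on each side of this curve and changes by one across $d_1$.

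For the last statement it suffices to find a point with $\kappa_X=2$. Note that $a_1$ is not on the boundary of $\Delta_1$. Suppose first that $a_1\in\Delta_1$, so that $a_1\ne w$. A point of $f_2$ next to $e_1$ and close to $a_1$ lies in $\Delta_1\cap\Delta_3$, as required.

Now suppose that $a_1\notin\Delta_1$. Walk inside $f_2$ along $P_2$, from the middle of $e_3$ to $a_1$. This walk starts in $\Delta_1$, ends outside $\Delta_1$, and avoids $P_1$. Hence $d_1$ crosses $P_2$ an odd number of times.

The edge $d_1$ avoids $f_1$, and its ends are not incident to inner faces of $X$. So its crossings with edges incident to $X$ are grouped into \emph{passages}. A passage leaves $f_2$ or $f_3$ across such an edge, runs through zero or more inner faces of $X$, and enters $f_2$ or $f_3$. A passage that returns to the face it came from crosses $P_2$ twice or not at all. Thus some passage joins $f_2$ to $f_3$. It crosses $P_3$ exactly once, and it does not cross $d_3$, which is adjacent to $d_1$. Its end in $f_3$ is outside $\Delta_3$, so its end in $f_2$ is inside $\Delta_3$. A point of $f_2$ close to this end, on the appropriate side of $d_1$, lies in $\Delta_1\cap\Delta_3$.
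\end{proof}

\begin{lemma}\label{lem:root}
If all classes have degree 3, then some class $X$ adjacent to $w$ satisfies $w\in\Delta_1$.
\end{lemma}
\begin{proof}
Suppose not. Let $d$ be the degree of $w$ in $H$. Take a small circle around $w$ and normalize its length to 1. Consider the $2d$ ears $\Delta(f,X)$, where $f$ is a face of $H$ at $w$ and $X$ is one of the two neighbors of $w$ on $f$. Let $\ell$ be the sum of the lengths of their intersections with the circle.

For each neighbor $X$ of $w$, the circle misses $\Delta_1$. By Lemma~\ref{lem:cover}, its generic points are covered by $\Delta_2$ and $\Delta_3$. Summing over the neighbors gives $\ell\ge d$. On the other hand, the two ears belonging to a face $f$ are disjoint by~\eqref{eq:disjoint}, and both miss $f$. Summing over the faces gives $\ell<d$, a contradiction.
\end{proof}

\section{Hamiltonian cycles in maximal plane subgraphs}\label{sec:structure}

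The idea is to fix a point $p$ close to $w$ and to count the ears that contain it. Every class supplies at least one such ear, and every face at most two. Euler's formula leaves no slack between these two bounds, and the case of equality produces a Hamiltonian cycle. We first carry this out when $H$ has no short faces.

\begin{lemma}\label{lem:count}
Suppose that the partition is admissible and that all faces of $H$ have length at least 4. Then $H$ is Hamiltonian, or $H-w$ is Hamiltonian and some bundle is thick.
\end{lemma}
\begin{proof}
Let $d$ be the degree of $w$ in $H$, and let $b$ be the number of classes of degree 2. Then $H$ has $(3N-b+d)/2$ edges and $(N-b+d)/2+1$ faces. Let $p$ be a generic point, to be chosen in a disc around $w$ so small that it meets only initial parts of the edges at $w$. We say that a face $f$ of $H$ \emph{marks} a vertex $x$ on it if $p\in\Delta(f,x)$. The following hold for every such $p$.
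\begin{enumerate}
\item[(M1)] A face marks at most two vertices, and if it marks two, they are consecutive on it. A face containing $p$ marks none.
\item[(M2)] Every face at $w$ that does not contain $p$ marks $w$.
\item[(M3)] Every class is marked by some face.
\end{enumerate}
Property (M1) follows from~\eqref{eq:disjoint}, as the faces have length at least 4, and (M2) follows from (E1). Property (M3) follows from Lemma~\ref{lem:cover}, except for a class with $a_1=w\in\Delta_1$, and such a class is marked by its face $f_1$.

Choose a class $X$ adjacent to $w$ as follows. If $b>0$, let $X$ have degree 2. If $b=0$, take $X$ from Lemma~\ref{lem:root}. From now on, the notation $f_i$, $\Delta_i$, and so on refers to $X$. We will declare two faces of $H$ to be \emph{roots}. By (M1), the remaining faces make at most
\begin{equation}\label{eq:cap}
N-b+d-2
\end{equation}
marks in total.

\medskip\noindent
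\emph{Case 1: $p$ can be chosen in $f_2$, in $f_3$, or in an inner face of $X$, so that $p\in f_i\cup\Delta_i$ for both $i=2,3$.}
If $b>0$ we are in this case, since by Lemma~\ref{lem:cover} any choice of $p\in f_3$ will do.

Let $f_2$ and $f_3$ be the roots. Each of them either contains $p$ or marks both $w$ and $X$, so it marks no other class. Hence the non-root faces mark $w$ exactly $d-2$ times and every class other than $X$ at least once. If $b=0$, then the non-root face $f_1$ also marks $X$. Comparing with~\eqref{eq:cap}, we find that $b\le1$ and that equality holds throughout. That is, every non-root face marks exactly two consecutive vertices, and every class of degree 3 is marked by exactly one non-root face.

Let each non-root face \emph{select} its edge between the two vertices it marks, and let $M$ be the set of selected edges. Different faces select different edges, because every selected edge has an end that is marked by only one non-root face. So every class of degree 3 is incident to exactly one edge of $M$, a class of degree 2 to none, and $w$ to $d-2$. Thus $Z=H-M$ is a spanning 2-regular subgraph of $H$. It contains the edge $wX$, whose two sides are the roots.

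\medskip\noindent
\emph{Case 2: there is no such choice of $p$.}
Then $b=0$ and $w\in\Delta_1$. Close to $w$, the ear $\Delta_2$ is an angle. It begins at the edge of the bundle $wX$ that lies on $f_2$, turns away from $f_2$, and ends at $d_2$. If $d_2$ did not start in an inner face of $X$, this angle would reach into $f_3$, and we would be in Case~1. The same applies to $\Delta_3$ and $d_3$. So both $d_2$ and $d_3$ start in inner faces of $X$, and the bundle is thick. The two angles are disjoint, since a common point would also give Case~1. The points between them lie in $\Delta_1$ only, and in an inner face, so they have $\kappa_X=0$. By Lemma~\ref{lem:cover},
\begin{equation}\label{eq:le1}
\kappa_X\le1\quad\text{everywhere.}
\end{equation}

We claim that $f_1$ marks only $X$. Otherwise, by (M1) and symmetry, we may assume that it marks the class $A$ containing $a_2$. As $w\in\Delta_1$, the vertex $w$ is not on the boundary of $f_1$, and so $w\in\Delta(f_1,A)$. Write $e_2=xa_2$. The edges $a_3x$, $e_2$ and $d_1$ bound an open triangle $\tau\subseteq\Delta_1$. Either $\tau=\Delta_1$, or the edge $a_3x$ splits $\Delta_1$ into $\tau$ and the ear of the path $P_1-e_2$. That ear is disjoint from $\Delta(f_1,A)$ by (E2). Hence $w\in\tau$.

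The points of $f_1$ next to $e_2$ lie in $\Delta_3$, so by~\eqref{eq:le1} none of them lies in $\Delta_2$. In particular, the edge $d_2=wa_3$ does not cross $e_2$. It cannot cross the adjacent edges $a_3x$ and $d_1$ either. So $d_2$ stays in $\tau$ and misses $f_1$. Then $f_1$ does not meet the boundary of $\Delta_2$, and (E1) applied to $e_3$ gives $f_1\subseteq\Delta_2$. This contradiction proves the claim.

Choose $p\in f_3$, and let $f_1$ and $f_3$ be the roots. The non-root faces mark $w$ exactly $d-1$ times and every class other than $X$ at least once. Again this is equality in~\eqref{eq:cap}. So every non-root face marks two vertices, $X$ is marked by no non-root face, and every other class is marked by exactly one. Define $M$ as in Case~1. It contains no edge at $X$, exactly one edge at every other class, and hence all edges at $w$ except $wX$. Thus $Z=(H-w)-M$ is a spanning 2-regular subgraph of $H-w$. It contains $e_2$, whose two sides are the roots.

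\medskip
It remains to show that $Z$ is connected. In both cases, a cycle $Z_0$ of $Z$ passes through $X$ and has an edge between the two roots. Suppose that $Z$ has further cycles. For each of them, the side not containing $Z_0$ contains neither $w$ nor a root. Choose a cycle for which this side is minimal under inclusion. Then the side contains no vertex, so the edges inside it are $c\ge0$ chords, which cut it into $c+1$ non-root faces. These faces select $c+1$ different edges. None of these edges is in $Z$, so all of them are among the $c$ chords, a contradiction.
\end{proof}

Short faces are removed by the familiar device of contracting them.

\begin{lemma}\label{lem:induction}
For every admissible partition, $H$ is Hamiltonian, or $H-w$ is Hamiltonian and some bundle is thick.
\end{lemma}
\begin{proof}
We use induction on $N$. If $N=2$, then $H$ is Hamiltonian by Lemma~\ref{lem:H}. Let $N\ge3$. By Lemma~\ref{lem:count}, we may assume that $H$ has a face $g$ of length two or three. By the construction of $H$, two or three classes lie on $g$. If all classes lie on $g$, then they form a triangle on which $w$ has two neighbors, and $H$ is Hamiltonian.

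Otherwise, merge the classes on $g$ into one class $U$, and let $H'$ be the graph of the new partition. Each class on $g$ has at most one edge not on $g$. If $w$ lies on $g$, the two bundles on $g$ become part of a single bundle. So $U$ has degree at most 3 in $H'$, and the new partition is admissible.

Any two edges of $H'$ at $U$ are represented by edges of $H$ at two different classes on $g$. (If $w$ lies on $g$, the merged bundle is available at both classes.) These two classes are joined by a path on $g$ that avoids $w$ and visits all classes on $g$. Hence a Hamiltonian cycle of $H'$ lifts to one of $H$, and a Hamiltonian cycle of $H'-w$ lifts to one of $H-w$.

By induction, we are done unless $H'-w$ is Hamiltonian and $H'$ has a thick bundle. If $g$ is a triangle $wAB$, the lifted cycle uses the edge $AB$ of $g$. Replacing it by the path $A,w,B$ gives a Hamiltonian cycle of $H$. Now suppose that $w$ is not on $g$. Two edges at $U$ do not go to $w$, so at most one edge of $H$ joins $w$ to the classes on $g$. Thus no bundles were merged, and $H$ has a thick bundle too.
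\end{proof}

\begin{theorem}\label{thm:main}
Let $F$ be a maximal plane subgraph of $D_n$ and let $w$ be a vertex. Suppose that $V\setminus\{w\}$ is partitioned into at least two classes, each left by exactly three edges of $F$. Then the graph obtained from $F$ by contracting every class is Hamiltonian.
\end{theorem}
\begin{proof}
Every component of a class is left by at least two edges, so the classes are connected. Hence the partition is admissible. A class with a thick bundle has degree at most 1 in $H-w$, in which case $H-w$ is not Hamiltonian. So $H$ is Hamiltonian by Lemma~\ref{lem:induction}.
\end{proof}

Taking single vertices as classes gives the following.

\begin{corollary}\label{cor:cubic}
A maximal plane subgraph of $D_n$, $n\ge3$, in which all vertices but at most one have degree 3 is Hamiltonian.
\end{corollary}

For example, Tutte's non-Hamiltonian cubic 3-connected plane graph~\cite{tutte46} does not occur. The obstruction is not confined to sparse graphs. By Theorem~\ref{thm:main}, it persists if we replace all vertices of Tutte's graph but one by arbitrary connected plane graphs, for instance by large triangulations.

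The converse uses two-page drawings, as does the extremal example in~\cite{gpt}.

\begin{proposition}\label{prop:book}
Every 3-connected Hamiltonian plane graph $G$ occurs.
\end{proposition}
\begin{proof}
View the sphere as two discs glued along a Hamiltonian cycle of $G$, and draw the remaining edges of $G$ as straight chords of their discs. Let $u,v$ be non-adjacent vertices. Since $G$ is 3-connected, they lie on at most one common face. So one of the two discs contains no face incident to both, and we draw $uv$ as a straight chord of that disc. This chord crosses an edge of $G$. As every edge is on the cycle or is a chord of one disc, we obtain a simple drawing of $K_n$ in which $G$ is maximal.
\end{proof}

In particular, every 4-connected plane graph occurs, since such graphs are Hamiltonian~\cite{tutte56}. We can now describe the case of equality in Theorem~\ref{thm:gpt}(c).

\begin{theorem}\label{thm:extremal}
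Let $G$ be a plane graph with $n\ge8$ vertices and $\lceil 3n/2\rceil$ edges.
\begin{enumerate}
\item[(a)] If $n$ is even, then $G$ occurs if and only if it is cubic, 3-connected and Hamiltonian.
\item[(b)] If $n$ is odd and $G$ occurs, then $G$ is Hamiltonian, or it has a vertex of degree 2 whose deletion leaves a cubic 3-connected Hamiltonian graph.
\end{enumerate}
In particular, for either parity, a 3-connected $G$ occurs if and only if it is Hamiltonian.
\end{theorem}
\begin{proof}
Sufficiency is Proposition~\ref{prop:book}, so suppose that $G$ occurs.

Let $n$ be even. Deleting a vertex of degree 2 would leave a maximal plane subgraph with $3n/2-2$ edges, while Theorem~\ref{thm:gpt}(c) requires $3n/2-1$. So $G$ is cubic. By Theorem~\ref{thm:gpt}(a,b) it is 3-edge-connected, and therefore 3-connected. It is Hamiltonian by Corollary~\ref{cor:cubic}.

Let $n$ be odd. If $G$ has a vertex $v$ of degree 2, then $G-v$ occurs and has $3(n-1)/2$ edges, so (a) applies to it. Otherwise, one vertex has degree 4 and all others have degree 3, and Corollary~\ref{cor:cubic} applies.
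\end{proof}

\begin{theorem}\label{thm:recognition}
Deciding whether a given plane graph occurs is NP-complete, even for cubic 3-connected graphs.
\end{theorem}
\begin{proof}
A simple drawing of $K_n$ has $O(n^4)$ crossings, so its planarization is a certificate of polynomial size. By Corollary~\ref{cor:cubic} and Proposition~\ref{prop:book}, a cubic 3-connected plane graph occurs if and only if it is Hamiltonian. Deciding Hamiltonicity is NP-complete for these graphs~\cite{gjt}.
\end{proof}

\section{Finding a triangulation}\label{sec:triang}

As in~\cite{gpt}, a drawing is given by its rotation system, that is, by the cyclic order of the edges at each vertex. From it one can tell in polynomial time which pairs of edges cross~\cite{kyncl}.

We start from a geometric problem. A \emph{fan} consists of one, two or three segments that have a common endpoint, the \emph{apex}, and lie in an angle smaller than $\pi$ at that point. Their other endpoints are the \emph{targets}. A \emph{transversal} of a family of fans consists of one segment from each fan, no two of which cross.

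\begin{lemma}\label{lem:fans}
It is NP-hard to decide whether a family of fans has a transversal, even if the apices and targets are distinct rational points in general position.
\end{lemma}
\begin{proof}
We reduce from planar monotone 3-SAT, which is NP-complete~\cite{bk}. In this problem every clause has at most three literals, all positive or all negative, and the formula comes with a crossing-free layout. The variables are disjoint intervals of the $x$-axis. The positive clauses are horizontal segments above the axis, the negative ones are below it, and each clause is joined to its variables by vertical legs. We may assume that the ends of the intervals and the feet of the legs are distinct integers in $[0,L]$, with $L$ polynomial in the size of the formula.

A variable $[\alpha,\beta]$ becomes the fan with apex $(\alpha,0)$ and targets $(\beta,1)$ and $(\beta,-1)$. Number the positive clauses $c_1,c_2,\dots$ by increasing height. The fan of $c_r$ has the feet of $c_r$ as targets, and its apex is at height $(4L)^r$ above the leftmost foot. The negative clauses are treated symmetrically.

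Up to height $(4L)^{r-1}$, each segment of the fan of $c_r$ is within horizontal distance $1/4$ of its foot. For $q<r$, no foot of $c_r$ lies between the outermost feet of $c_q$. Hence the clause fans are pairwise disjoint. Moreover, a segment of a positive clause crosses only the upper segment of its variable, and a segment of a negative clause only the lower one. Reading the choice of the lower segment as ``true'', we see that a transversal exists if and only if the formula is satisfiable.

The coordinates have polynomially many bits. Segments of different fans are disjoint or cross properly, so a small perturbation, computable in polynomial time, gives general position.
\end{proof}

The reduction in~\cite{gpt} replaces a vertex by three vertices, in such a way that omitting one prescribed edge creates a non-triangular face. We extend this idea to a gadget that offers a choice among several edges.

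Let $v$ be a vertex of a simple drawing of a complete graph, and let $vt_1,\dots,vt_k$ be edges in counterclockwise order around $v$. The \emph{range} of $v$ is the set of edges from $vt_1$ counterclockwise to $vt_k$, both included. Take a small disc around $v$ in which the edges at $v$ are radii. Parametrize its boundary counterclockwise by $\mathbb R/\mathbb Z$, and let $\theta(z)$ be the point where $vz$ leaves the disc. Choose real numbers
\[
\theta_0<\theta_1<\dots<\theta_k<\theta_{k+1}<\theta_0+1
\]
such that $\theta_j$ represents $\theta(t_j)$ for $1\le j\le k$, and no edge leaves the disc in $[\theta_0,\theta_1)$ or in $(\theta_k,\theta_{k+1}]$.

To \emph{split} $v$, erase the inside of the disc and draw there a path $p_0p_1\cdots p_{k+1}$, called the \emph{wall}. Cutting the disc along the wall gives an annulus $(\mathbb R/\mathbb Z)\times[0,1]$, with the boundary of the disc at height 1. Put $s_j=j/(2k+2)$. We choose the coordinates so that $p_j$ appears at $(-s_j,0)$ on the \emph{front} of the wall and at $(s_j,0)$ on its \emph{back}. For each old vertex $z\ne v$, the edge $p_jz$ begins with the projection to the annulus of a straight segment of $\mathbb R\times[0,1]$:
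\begin{itemize}
\item if $1\le j\le k$ and $z=t_j$, the \emph{front segment} from $(-s_j,0)$ to $(\theta_j,1)$;
\item otherwise, the \emph{back segment} from $(s_j,0)$ to $(\theta,1)$, where $\theta$ is the representative of $\theta(z)$ in $(\theta_j,\theta_j+1)$.
\end{itemize}
The $k+2$ edges to $z$ are separated slightly where they arrive at $\theta(z)$, and they continue side by side along $vz$. We call them the \emph{copies} of $vz$. Finally, the edge $p_0p_{k+1}$ is drawn in a thin strip along the back of the wall. All other edges $p_ip_j$ with $j-i\ge2$, the \emph{front chords}, are drawn in a thin strip along its front, where they cross like the chords of a convex polygon.

\begin{lemma}\label{lem:split}
Splitting $v$ gives a simple drawing in which the wall is uncrossed. Suppose that the old drawing has a triangulation $T$ containing an edge $vt_i$ and an edge $vz$ outside the range of $v$. Then the new drawing has a triangulation that contains $T-v$ and a copy of every edge of $T$ at $v$.
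\end{lemma}
\begin{proof}
Consider two of the segments. If their initial abscissae differ by $\alpha$ and their final abscissae by $\beta$, then they cross in the annulus once for every integer strictly between $\alpha$ and $\beta$. If $\alpha=0$, then $|\beta|<1$ and there is no crossing. Otherwise, order the segments so that $\alpha>0$. The definitions give $0<\alpha<1$ and $-1<\beta<2$, so there is at most one crossing. There is none if the segments lead to the same old vertex, since then $\beta\in\{0,1\}$. There is also none if they are a front and a back segment of the same $p_j$, since then $0<\beta<1$.

Outside the disc, copies do not cross one another, and a copy of an edge crosses the same old edges as that edge. A front chord $p_ip_j$ crosses only the front chords whose ends alternate with its own, and the front segments of the vertices $p_l$ with $i<l<j$. The edge $p_0p_{k+1}$ crosses only the back segments of $p_1,\dots,p_k$. Each of these crossings happens once. So the drawing is simple, and the wall is uncrossed.

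Now let $T$ be as in the statement, and represent $\theta(z)$ by $\theta\in(\theta_{k+1},\theta_0+1)$. Add to $T-v$ the following edges:
\begin{itemize}
\item $p_0y$ for each $vy\in T$ with $\theta(y)$ represented in $[\theta_i,\theta]$;
\item $p_{k+1}y$ for each $vy\in T$ with $\theta(y)$ represented in $[\theta,\theta_i+1]$;
\item $p_it_i$, and $p_jz$ for $1\le j\le k$;
\item the wall, and the front chords $p_0p_j$ for $2\le j\le i$ and $p_jp_{k+1}$ for $i\le j<k$.
\end{itemize}
List the segments of these edges as follows: the front segment of $p_i$, then those of $p_0,p_1,\dots,p_{k+1}$ on the back, and then the first segment translated by one. The initial and the final abscissae are both non-decreasing in this list, so no two of the segments cross. The chosen chords do not cross one another or $p_it_i$. Thus we have a plane subgraph. If $v$ has degree $d$ in $T$, we have added
\[
(d+2)+(k+1)+(k+1)+(k-1)=d+3(k+1)
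\]
edges. As the number of vertices has grown by $k+1$, this subgraph is a triangulation.
\end{proof}

\begin{theorem}\label{thm:triangulation}
It is NP-complete to decide whether a given simple drawing of $K_n$ contains a triangulation.
\end{theorem}
\begin{proof}
The problem is in NP, since crossings can be tested in polynomial time. Take a family of fans as in Lemma~\ref{lem:fans}. Add three points whose triangle encloses all the fans, keeping general position, and draw the complete graph on all the points with straight edges. Split the apices one after another, each with respect to the targets of its fan. Let $D$ be the final drawing. It is simple by Lemma~\ref{lem:split}. Each splitting adds at most four vertices and changes the rotation system in an explicit way, so $D$ can be computed in polynomial time.

Suppose that the fans have a transversal. Extend it to a straight-line triangulation of the point set. Every apex is an interior vertex and its fan spans less than $\pi$, so this triangulation has, at every apex, an edge outside the range. Now apply Lemma~\ref{lem:split} at each apex in turn. Its hypothesis remains true at the apices not yet split, because no target is an apex and because a copy of an edge takes the place of that edge in the rotation at its other end. Hence $D$ has a triangulation.

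Conversely, let $T$ be a triangulation of $D$, and consider the wall $p_0\cdots p_{k+1}$ of one fan. Later splittings only replace edges from this wall to other apices by copies. So the wall is uncrossed in $D$, and therefore it belongs to $T$. Moreover, for $1\le i\le k$, the only edges leaving $p_i$ on the front are $p_it_i$ and front chords.

We claim that $T$ contains one of the edges $p_it_i$. Suppose not. Among the paths of $T$ from $p_0$ to $p_{k+1}$ that use only wall edges and front chords and have increasing indices, let $Q$ be a shortest one. It has at least two edges, so let $p_h,p_i,p_j$ be consecutive on $Q$. Consider the angle at $p_i$ between $p_ip_h$ and $p_ip_j$ on the front. Besides $p_it_i$, it contains only front chords $p_ip_l$ with $l<h$ or $l>j$. Such a chord either shortens $Q$ or crosses an edge of $Q$, so it is not in $T$. Hence this angle is a corner of a triangular face $p_hp_ip_j$ of $T$.

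If $(h,j)\ne(0,k+1)$, then $p_hp_j$ is a front chord that shortens $Q$, which is impossible. If $(h,j)=(0,k+1)$, then the edge $p_it_i$ starts in this face and crosses none of its three sides. So the face contains the vertex $t_i$, which is impossible too. This proves the claim.

Thus $T$ contains a copy of a segment of every fan. Copies of crossing segments cross, so these segments form a transversal.
\end{proof}

\section{Conclusion}

We have shown that the sparsest maximal plane subgraphs of complete topological drawings are governed by Hamiltonicity. This identifies the extremal graphs for even $n$ and makes the general recognition problem NP-complete. At the other end of the range, it is NP-complete to decide whether $3n-6$ edges can be reached.

For odd $n$ our classification is not complete. Theorem~\ref{thm:extremal}(b) restricts the extremal graphs that are not 3-connected, but it does not decide which of them occur.

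\begin{problem}
For odd $n$, which plane graphs with $(3n+1)/2$ edges and a separation pair occur?
\end{problem}

Theorem~\ref{thm:extremal} implies that, for $n\ge8$, every maximal plane subgraph with $\lceil 3n/2\rceil$ edges has a Hamiltonian path. Our proof relies on an exact count, and we do not know what survives when there are a few more edges.

\begin{problem}
Can the vertices of every maximal plane subgraph with at most $3n/2+k$ edges be covered by a number of disjoint paths that depends only on $k$?
\end{problem}

\end{document}
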